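\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PG}{P_{\mathrm{G}}}
\newcommand{\PD}{P_{\mathrm{dif}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\err}{err}

\title{\bf Independent component analysis for multivariate functional data with infinite-dimensional dependence}
\author{Claude}
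\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virta, Li, Nordhausen and Oja proved that two methods of independent component analysis for vector-valued functions are Fisher consistent when the dependence is confined to a finite-dimensional subspace, fourth moments exist and the cumulant operators satisfy spectral conditions. We solve their model without these assumptions. Every random element of a separable Hilbert space has a canonical decomposition into a Gaussian part, a diffuse part and at most countably many irreducible random functions. In every solution of the model, each irreducible function belongs to exactly one latent function. The latent functions are identifiable if and only if they are irreducible and at most one is Gaussian. For boundedly invertible unmixing operators we give an estimator of the entire latent functions that is strongly consistent under identifiability alone. It needs no moments, standardization or dimension reduction. This is sharp in two respects: no estimator has a guaranteed rate, and none is always consistent if the unmixing operator is merely bounded and injective.
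\end{abstract}

\section{Introduction}

\subsection{Independent component analysis}

In independent component analysis one observes a random vector $\mathbf{x}\in\R^p$ and seeks a non-singular matrix $\boldsymbol{\Gamma}$ that makes the coordinates of $\boldsymbol{\Gamma}\mathbf{x}$ independent. By the Darmois--Skitovich theorem, the solution is unique up to order and scale exactly when at most one of these coordinates is Gaussian \citep{comon}; see \citet{forre} for a recent account. The classical methods FOBI \citep{fobi} and JADE \citep{jade} find the solution from fourth cumulants, and so need conditions on the kurtoses. Methods that minimize a measure of dependence avoid such conditions \citep{bach,matteson}.

Independent subspace analysis asks only for independent blocks of coordinates. \citet{theis} and \citet{gutcha} showed that a random vector with finite covariance matrix decomposes in an essentially unique way into irreducible independent blocks and a Gaussian part. This finite-dimensional theorem is the closest precedent for our identifiability results.

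\subsection{Independent component analysis of random functions}

\citet{virta} considered a vector of $p$ random functions, viewed as a random element $X$ of a Hilbert space $\cH$, and proposed the model
\begin{equation}\label{eq:model}
\Gamma X=Z=(Z_1,\ldots,Z_p),
\end{equation}
where $\Gamma$ is a bounded operator and the latent functions $Z_j$ are independent. Their main result, Theorem 4.3, states that functional versions of FOBI and JADE are Fisher consistent: each of the $d$ scores they return depends on a single latent function. It requires
\begin{itemize}
\item[a)] that the dependence lies in the span of the first $d$ principal components, on which the unmixing operator is invertible (their Assumption 4.1 and reduced model);
\item[b)] that $E\|X\|^4<\infty$;
\item[c)] that the FOBI operator has distinct eigenvalues, or that the cumulant operators have a common eigenbasis which their eigenvalues separate (their Assumptions 4.2--4.4).
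\end{itemize}
The theorem concerns only a $d$-dimensional projection of $X$, does not say which scores belong together, and is a population statement. Condition a) can fail even when the functions are mixed pointwise by a $2\times2$ matrix, see Section~\ref{sec:two}.

Other work in infinite dimension has mostly treated scalar latent variables \citep{gutchb,li}. In particular, \citet{vidal} replace truncation by a penalized kurtosis operator, under a fourth moment condition. The Darmois--Skitovich theorems for vectors and Banach spaces \citep{ghurye,krakowiak}, which \citet{yang} apply to triangular functional models, need invertible coefficients. They do not settle \eqref{eq:model}, since the blocks of an invertible operator need not be invertible. We know of no earlier identifiability criterion or consistent estimator for the unrestricted model.

We remove a), b) and c), and recover whole functions in place of finitely many scores. Theorem~\ref{th:main} gives a decomposition, determined by the law of $X$, that is Fisher consistent for every injective $\Gamma$ and all latent distributions. The FOBI and JADE scores are a special case. Theorem~\ref{th:ident} gives the necessary and sufficient condition for identifiability. Theorem~\ref{th:cons} shows that this condition alone suffices for strongly consistent estimation when $\Gamma$ has a bounded inverse. Theorem~\ref{th:limits} shows that the bounded inverse cannot be dropped and that no rate can be added.

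Section~\ref{sec:frame} introduces the space of scores, which takes the place of standardization. Section~\ref{sec:ica} solves the model at the population level and Section~\ref{sec:sample} constructs the estimator. Section~\ref{sec:ex} contains examples and the impossibility results, and Section~\ref{sec:disc} a short discussion. The proofs are in the Appendix.

\section{Theoretical framework}\label{sec:frame}

\subsection{The space $\cS$ of scores}

All Hilbert spaces are real and separable. Let $X$ be a random element of $\cH$, with no moments assumed. After shifting $X$ and passing to a closed subspace we may, and do, assume that $\ip fX$ is almost surely constant only for $f=0$. Then a bounded operator $T$ vanishes whenever $TX$ is constant.

A \emph{score} of a random element $Y$ is a limit in probability of variables $\ip{f_n}{Y}+c_n$. Scores that differ by a constant are identified, and $\cS(Y)$ is the resulting linear space. We write $\cS=\cS(X)$ and $\cS_0=\{\ip fX:f\in\cH\}$. Scores are measurable functions of $X$, so everything built from them is determined by the law of $X$.

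Choose representatives of the scores linearly, by means of an algebraic basis, and put $\varphi(t)=Ee^{\ii t}$ for $t\in\cS$. Nothing below depends on this choice. The function $\varphi$ is continuous on finite-dimensional subspaces. With $t'$ an independent copy of $t$, let
\begin{equation}\label{eq:rho}
\rho(t)^2=\int_0^1\{1-|\varphi(st)|^2\}\,ds=\frac12\int_0^1E|1-e^{\ii s(t-t')}|^2\,ds .
\end{equation}
The second form shows that $\rho$ is subadditive. The integral is comparable to $E\min\{1,(t-t')^2\}$, and remains so if its upper limit is replaced by any fixed $\delta>0$. By the weak symmetrization inequality, $\rho(t_n)\to0$ if and only if $t_n-c_n\to0$ in probability for some constants $c_n$. Hence $\rho(t-u)$ is a complete metric on $\cS$. The subspace $\cS_0$ is dense, so $\cS$ is separable.

\subsection{Splittings of $\cS$}

\begin{definition}
A \emph{splitting} is a linear map $P:\cS\to\cS$ with $P^2=P$ such that the families $P\cS$ and $(I-P)\cS$ are independent, that is,
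\begin{equation}\label{eq:split}
\varphi(t)=\varphi(Pt)\,\varphi(t-Pt),\qquad t\in\cS .
\end{equation}
\end{definition}

By \eqref{eq:rho} and \eqref{eq:split}, $\rho(Pt)\le\rho(t)$. Thus splittings are continuous and have closed ranges. If $P$ and $Q$ are commuting splittings, repeated use of \eqref{eq:split} shows that $I-P$, $PQ$ and $P+Q-PQ$ are splittings. We write $Q\le P$ if $PQ=QP=Q$, and call $P$ and $Q$ \emph{disjoint} if $PQ=QP=0$. Pairwise disjoint splittings have mutually independent ranges.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[i)] For every splitting $P$ there is a random element $X_P$ of $\cH$, unique up to an additive constant, with $\ip f{X_P}=P\ip fX$ for all $f\in\cH$. It satisfies $\cS(X_P)=P\cS$.
\item[ii)] A family of pairwise disjoint non-zero splittings is at most countable. Its sum converges unconditionally at every $t\in\cS$ and is a splitting.
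\end{itemize}
\end{lemma}

We call $X_P$ the \emph{component} of $X$ given by $P$. The splitting is \emph{bounded} if one can take $X_P=TX$ for a bounded operator $T$ on $\cH$, which is then unique.

\section{Independent component analysis in $\cH$}\label{sec:ica}

\subsection{Solutions of the model}

Let $p\ge2$. In \eqref{eq:model} we allow the $Z_j$ to be non-constant random elements of arbitrary Hilbert spaces, and we write $I_j$ for the $j$th coordinate projection in the product of these spaces. A \emph{solution} is a tuple $(P_1,\ldots,P_p)$ of pairwise disjoint non-zero splittings with sum $I$. It is \emph{bounded} if every $P_j$ is. The next lemma connects this notion with the model.

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[i)] Let $Z_1,\ldots,Z_p$ be independent and non-constant with $\cS(Z)=\cS$. The last equality holds if $\Gamma X=Z$ or $X=\Omega Z$ for a bounded injective operator $\Gamma$ or $\Omega$. Then there is a unique solution with $P_j\cS=\cS(Z_j)$. Every solution arises in this way, with $Z_j=X_{P_j}$.
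\item[ii)] If \eqref{eq:model} holds and $\Gamma$ is boundedly invertible, the solution is bounded, with $T_j=\Gamma^{-1}I_j\Gamma$. Conversely, bounded operators $T_1,\ldots,T_p$ with sum $I$ are of this form whenever $T_1X,\ldots,T_pX$ are independent and non-constant.
\end{itemize}
\end{lemma}

Thus $X_{P_j}$ is the contribution of $Z_j$ to the observed function, and it has the same scores as $Z_j$. Two invertible unmixing operators give the same solution exactly when they differ by a block diagonal operator, an ambiguity that no method can remove.

\subsection{The Gaussian part}

Let $\cG$ be the set of normally distributed scores $v$, including $0$, for which $\R v$ is the range of a splitting.

\begin{lemma}\label{lem:gauss}
The set $\cG$ is a linear subspace of $\cS$ and a Hilbert space under covariance. It is the range of a unique splitting $\PG$, and $\PG$ commutes with every splitting.
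\end{lemma}

The key step is the following Darmois--Skitovich theorem for projections.

\begin{theorem}\label{th:comm}
For any two splittings $P$ and $Q$, the range of $PQ-QP$ is contained in $\cG$.
\end{theorem}

The algebraic idea is the one by which \citet{harrison} showed that the centre of a non-degenerate cubic form is commutative. We apply it to third multiplicative differences of $\varphi$. Since $\varphi$ may vanish on open sets, an argument near the origin would not prove independence, and the proof must control $\varphi$ everywhere.

\subsection{The canonical decomposition}

\begin{definition}
A non-zero splitting $P$ is \emph{irreducible} if $0$ and $P$ are the only splittings $Q\le P$. An \emph{atom} is an irreducible splitting whose component is not Gaussian. A score $t$ is \emph{pure} if $Pt\in\{0,t\}$ for every splitting $P$.
\end{definition}

Irreducibility means that $X_P$ cannot itself be unmixed into two independent non-constant functions. A pure score belongs to a single latent function in every solution, with any number of components.

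\begin{theorem}\label{th:main}
Let $X$ be any random element of $\cH$. Its atoms $A_k$, $k\in K$, are at most countably many, pairwise disjoint and disjoint from $\PG$. Hence
\[
I=\PG+\PD+\sum_{k\in K}A_k
\]
defines a splitting $\PD$, the diffuse part. Moreover, the following hold.
\begin{itemize}
\item[i)] (Fisher consistency.) In every solution, each atom satisfies $A_k\le P_j$ for exactly one $j$. The random function $X_{A_k}$ is then a function of $Z_j$ alone.
\item[ii)] The solutions are exactly the tuples of non-zero maps
\[
P_j=\Pi_j\PG+Q_j+\sum_{k\in K_j}A_k ,
\]
where the $\Pi_j$ are the projections of an orthogonal decomposition of $\cG$, the $Q_j$ are disjoint splittings with sum $\PD$, and the sets $K_j$ partition $K$. Zero summands are allowed.
\item[iii)] The splittings $Q\le\PD$ commute and form a Boolean algebra without minimal non-zero elements. Every score in $\PD\cS$ is infinitely divisible.
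\item[iv)] A non-zero score is pure if and only if it lies in some $A_k\cS$, or it lies in $\cG$ and $\dim\cG=1$. So the pure scores span a dense subspace of $\cS$ if and only if $\PD=0$ and $\dim\cG\le1$.
\end{itemize}
\end{theorem}

By iii), the diffuse part occurs only in infinite dimension. It is closely related to the decomposable processes of \citet{feldman}. If $\|X\|$ is bounded, then $\PG=\PD=0$: an independent summand of a bounded variable is bounded, and a bounded infinitely divisible variable is constant.

\begin{remark}
Let the assumptions of \citet[Theorem 4.3]{virta} hold, and apply Theorem~\ref{th:main} to the projection of $X$ on its first $d$ principal components. After standardization, a splitting is an orthogonal projection that commutes with every fourth cumulant operator. Condition c) says that the FOBI or JADE basis spans one-dimensional eigenspaces or joint eigenspaces, so the $d$ scores are pure. By iv), they consist of bases of the spaces $A_k\cS$ and at most one Gaussian score. Theorem~\ref{th:main} thus contains that result and also groups its scores. Part iv) gives the exact condition under which any method can produce a complete system of pure scores.
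\end{remark}

\subsection{Identifiability}

Call a non-zero bounded splitting $P$ \emph{boundedly irreducible} if $0$ and $P$ are the only bounded splittings $Q\le P$.

\begin{theorem}\label{th:ident}
A solution $(P_1,\ldots,P_p)$ is, up to order, the only solution with $p$ components if and only if every $P_j$ is irreducible and at most one $X_{P_j}$ is Gaussian. A bounded solution is, up to order, the only bounded solution with $p$ components if and only if every $P_j$ is boundedly irreducible and at most one $X_{P_j}$ is Gaussian.
\end{theorem}

One-dimensional components are always irreducible, so for $\cH=\R^p$ this is the classical condition of \citet{comon}.

\section{The sample version}\label{sec:sample}

\subsection{The estimator}

Let $X^1,\ldots,X^n$ be independent copies of $X$. Let $\cT$ be the set of tuples $T=(T_1,\ldots,T_p)$ of bounded operators on $\cH$ with sum $I$. By Lemma~\ref{lem:model}, the bounded solutions are those $T\in\cT$ for which the $T_jX$ are independent and non-constant. In particular, we need not require the $T_j$ to be projections.

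We measure dependence by the Hilbert--Schmidt independence criterion \citep{gretton,pfister}. Put $\kappa(x)=\exp(-\|x\|^2/2)$. For a law $\nu$ on $\cH$ and independent $Y^0,\ldots,Y^p\sim\nu$, write $\kappa_j^{b}=\kappa\{T_j(Y^0-Y^b)\}$ and
\[
D_\nu(T)=E\prod_{j=1}^p\kappa_j^{1}+\prod_{j=1}^pE\kappa_j^{1}-2E\prod_{j=1}^p\kappa_j^{j},
\qquad
\sigma_\nu(T_j)=1-E\kappa_j^{1}.
\]
The spread $\sigma_\nu(T_j)$ vanishes exactly when $T_jY^0$ is constant. We write $D,\sigma$ when $\nu$ is the law of $X$, and $D_n,\sigma_n$ when it is the empirical law. The latter depend only on the distances $\|T_j(X^a-X^b)\|$.

\begin{definition}
Let
\[
M_n(T)=\sqrt n\,D_n(T)+\sum_{j=1}^p\Big\{\|T_j\|_{\mathrm{op}}+\frac1{\sigma_n(T_j)}\Big\}.
\]
The estimator $\hat T^n$ is any element of $\cT$ with $M_n(\hat T^n)\le\inf_{\cT}M_n+1$.
\end{definition}

A measurable choice exists. Indeed, for each choice of rational bounds on the norms $\|T_j\|_{\mathrm{op}}$, the corresponding part of $\cT$ is separable in the strong operator topology. The infimum may therefore be taken over a fixed countable set.

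\subsection{Strong consistency}

Balls of operators are compact in the weak operator topology, but weak limits of projections need not be projections. The next lemma shows that approximate independence restores compactness in the strong topology.

\begin{lemma}\label{lem:compact}
For $T\in\cT$, we have $D(T)=0$ if and only if $T_1X,\ldots,T_pX$ are independent. If $T^n\in\cT$ is bounded in norm and $D(T^n)\to0$, then a subsequence converges strongly to some $T\in\cT$ with $D(T)=0$.
\end{lemma}

\begin{theorem}\label{th:cons}
Let $X$ follow \eqref{eq:model} with $\Gamma$ boundedly invertible, and put $T^0_j=\Gamma^{-1}I_j\Gamma$. The following hold with probability one.
\begin{itemize}
\item[i)] Every subsequence of $\hat T^n$ has a further subsequence that converges strongly to a bounded solution.
\item[ii)] Suppose that the latent functions are boundedly irreducible and at most one is Gaussian. Then, after reordering the entries of each $\hat T^n$, we have $\|\hat T^n_jx-T^0_jx\|\to0$ for all $x\in\cH$ and all $j$, and
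\[
\frac1n\sum_{i=1}^n\min\{1,\|\hat T^n_jX^i-T^0_jX^i\|\}\to0 .
\]
\end{itemize}
\end{theorem}

By Theorem~\ref{th:ident}, the hypothesis of ii) is exactly the condition for the target to be well defined.

\begin{remark}
In the simulations of \citet{virta}, each latent function is an atom plus Gaussian coordinates, whose allocation is not identifiable. For such data, replace $\sigma_\nu(T_j)$ by the same independence criterion computed for the pair $T_j(Y^0+Y^1)$, $T_j(Y^0-Y^1)$. By the Kac--Bernstein theorem it vanishes exactly when $T_jY^0$ is Gaussian. If no $Z_j$ is Gaussian, the proof of i) applies unchanged, and the limit points are solutions with no Gaussian component. If there are exactly $p$ atoms and $\PD=0$, Theorem~\ref{th:main} shows that each limiting component is one atom plus independent Gaussian noise.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Two infinite-dimensional models}\label{sec:two}

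Let $Z_j=(1+\tau_j)^{1/2}B_j$, $j=1,2$, where the $B_j$ are Brownian motions in $L^2[0,1]$, the $\tau_j$ are uniform on $\{0,1\}$, and all four are independent. Let $X=(Z_1+Z_2,Z_1-Z_2)$. The covariance eigenfunctions are smooth. After any finite number of principal components is removed, both coordinates therefore still have the random quadratic variation $2+\tau_1+\tau_2$, so condition a) fails for every $d$. Yet each $Z_j$ is irreducible and non-Gaussian, by \eqref{eq:cov} in the Appendix. Theorem~\ref{th:cons} recovers both functions.

Next let $X$ be a unit rate Poisson process in $L^2[0,1]$. Keeping only the jumps in an interval of length $\ell\le1$ defines a splitting, and all scores in its range are constant on an event of probability $e^{-\ell}$. Hence no non-zero score is Gaussian or pure, and $\PD=I$. The model has infinitely many solutions but no irreducible component. So the finite-dimensional theorem of \citet{gutcha} does not extend without the diffuse part.

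\subsection{The limits of estimation}

Theorems~\ref{th:main} and~\ref{th:ident} hold for every injective $\Gamma$. One might hope that Theorem~\ref{th:cons} does too, or that it comes with a rate. Both fail, even for Gaussian mixtures.

Let $\dim\cH=\infty$ and $p=2$. Let $\mathcal P$ be the set of finite mixtures of centered Gaussian laws that satisfy \eqref{eq:model} with a bounded injective $\Gamma$ and have, up to order, only one solution $(P_1,P_2)$, bounded or not. Give $X_{P_j}$ mean zero and let $X^1_{P_j}$ be its value at the first observation. For measurable $\cH$-valued estimators $\hat Y_n=\hat Y_n(X^1,\ldots,X^n)$, put
\[
\err_n=\min_{j=1,2}\|\hat Y_n-X^1_{P_j}\| .
\]
By Theorem~\ref{th:cons}, the choice $\hat Y_n=\hat T^n_1X^1$ gives $\err_n\to0$ almost surely whenever $\Gamma$ is boundedly invertible.

\begin{theorem}\label{th:limits}
Let $\hat Y_n$ be any sequence of estimators.
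\begin{itemize}
\item[i)] There is a law in $\mathcal P$ under which $\err_n$ does not tend to zero in probability.
\item[ii)] For every positive sequence $r_n\to0$ there is a law in $\mathcal P$, with unitary $\Gamma$, under which $\limsup_n\mathbb P(\err_n>r_n)\ge1/2$.
\end{itemize}
\end{theorem}

Diagonal arguments against consistent tests and slow rate constructions are classical \citep{dembo,devroye}. The point specific to i) is that a variable linking two latent functions can be hidden in a remote coordinate, where a sample of given size cannot locate it.

\section{Discussion}\label{sec:disc}

Finite-dimensional dependence, moments and spectral conditions are needed by FOBI and JADE, but not by the model \eqref{eq:model}. For estimation, what matters is identifiability together with a bounded inverse of $\Gamma$.

Three questions remain open. First, the criterion $M_n$ is not convex, and we give no efficient algorithm for minimizing it. FOBI and JADE remain much cheaper where their assumptions hold. Second, Theorem~\ref{th:limits} shows that rates need further assumptions, presumably a quantitative form of irreducibility. Third, we have taken $p$ as known and the curves as fully observed, and discrete noisy sampling needs a separate analysis.

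\appendix
\section{Proofs of results}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
i) Let $(e_k)$ be an orthonormal basis of $\cH$, let $y_k$ represent $P\ip{e_k}X$, and put $z_k=\ip{e_k}X-y_k$. The sequences $y$ and $z$ are independent and $y+z\in\ell^2$. By Fubini's theorem there is a non-random sequence $c$ with $y+c\in\ell^2$ almost surely. Put $X_P=\sum_k(y_k+c_k)e_k$. The required identity holds for $f=e_k$, and hence for all $f$ by linearity and continuity. It determines the coordinates of $X_P$ up to constants. Finally, $P\cS_0$ is dense in the closed space $P\cS$.

ii) For $t\in\cS$ choose $\delta>0$ with $\varphi(st)\ne0$ for $0\le s\le\delta$. For a splitting $P$ put
\begin{equation}\label{eq:m}
m_t(P)=-\int_0^\delta\log|\varphi(sPt)|\,ds .
\end{equation}
By \eqref{eq:split}, $m_t$ is additive over disjoint splittings and at most $m_t(I)<\infty$. Also $\rho(Pt)^2\le c_\delta m_t(P)$ for a constant $c_\delta$. So in a disjoint family $(P_k)$ only countably many members have $P_kt\neq0$, and $\sum_kP_kt$ is unconditionally Cauchy. Letting $t$ run over a countable dense set shows that the family is countable. Its sum $P$ is linear and satisfies $P_kP=P_k$ by continuity, so $P^2=P$. The scores $Pt$ and $t-Pt$ are independent, being a limit of independent pairs.
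\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
i) The adjoint of a bounded injective operator has dense range, which gives $\cS(Z)=\cS$ in the two stated cases. For $t_j\in\cS(Z_j)$, independence gives $\rho(t_j)\le\rho(t_1+\cdots+t_p)$. The sum of the spaces $\cS(Z_j)$ is therefore direct and closed. It is dense in $\cS(Z)$, so it equals $\cS$, and its coordinate projections form the solution. The converse follows from Lemma~\ref{lem:basic}.

ii) We have $X=\sum_jT_jX$, and the scores of $T_jX=\Gamma^{-1}I_jZ$ lie in $\cS(Z_j)$. Hence $X_{P_j}=T_jX$. Conversely, let the $T_jX$ be independent. Then
\[
(I-T_j)T_jX=\sum_{l\ne j}T_jT_lX
\]
is independent of itself, hence constant. The summands on the right are independent, so each is constant. Thus $T_jT_l=0$ for $l\ne j$, and $T_j^2=T_j$. Now $\Gamma x=(T_1x,\ldots,T_px)$ is an isomorphism of $\cH$ onto the product of the ranges.
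\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We claim that $v\in\cG$ if and only if there is a linear functional $\beta_v:\cS\to\R$, necessarily unique, with
\begin{equation}\label{eq:beta}
\varphi(t+sv)=\varphi(t)\varphi(sv)e^{-s\beta_v(t)},\qquad t\in\cS,\ s\in\R .
\end{equation}
If $v$ is normal and $t\mapsto\alpha(t)v$ is a splitting, take $\beta_v=\var(v)\alpha$. Conversely, \eqref{eq:beta} with $t=rv$ shows that $s\mapsto\varphi(sv)e^{s^2\beta_v(v)/2}$ is multiplicative. It is continuous and Hermitian, so $v$ is normal with variance $\beta_v(v)$. For $v\ne0$, \eqref{eq:beta} then shows that
\[
R_vt=\beta_v(t)\,v/\var(v)
\]
is a splitting. This proves the claim.

Applying \eqref{eq:beta} twice shows that $\cG$ is a linear space and that $\beta_v$ is linear in $v$. The elements of $\cG$ are thus jointly normal, and $\beta_v(w)=\cov(v,w)$ for $w\in\cG$. Fix $t\in\cS$ and choose $r>0$ with $\varphi(rt)\neq0$. For $v\in\cG$ of unit variance,
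\[
1\ge|\varphi(rt\pm v)|=|\varphi(rt)|\,e^{-1/2\mp r\beta_v(t)} .
\]
So $v\mapsto\beta_v(t)$ is a bounded functional on $\cG$. It follows that \eqref{eq:beta} passes to $L^2$ limits of centered elements of $\cG$, so $\cG$ is complete. By the Riesz theorem there is $w\in\cG$ with $\beta_v(t)=\beta_v(w)$ for all $v\in\cG$. Hence $\cS=\cG\oplus\cN$, where $\cN=\bigcap_{v\in\cG}\ker\beta_v$. These two spaces are independent by \eqref{eq:beta}. Let $\PG$ be the projection on $\cG$ along $\cN$.

Let $P$ be a splitting, $P'=I-P$ and $v\in\cG$. We have $\varphi(sPv)\varphi(sP'v)=\varphi(sv)\ne0$, so
\[
\varphi(t+sPv)=\varphi(P't)\,\frac{\varphi(Pt+sv)}{\varphi(sP'v)}=\varphi(t)\varphi(sPv)e^{-s\beta_v(Pt)} .
\]
Therefore
\begin{equation}\label{eq:inv}
Pv\in\cG\quad\text{and}\quad\beta_{Pv}=\beta_v\circ P .
\end{equation}
Thus $P$ preserves $\cG$ and $\cN$, and so commutes with $\PG$. Uniqueness follows because commuting projections with the same range are equal.
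\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comm}]
Let $C=PQ-QP$ and $\cO=\{t:\varphi(t)\ne0\}$. The words ``small'' and ``near'' refer to an arbitrary fixed finite-dimensional subspace containing the vectors involved.

\emph{Step 1: moving splittings between arguments.} Call a pair or triple of scores \emph{admissible} if all its subset sums lie in $\cO$. For admissible tuples put
\[
B(a,b)=\frac{\varphi(a+b)}{\varphi(a)\varphi(b)},\qquad
\Delta(a,b,c)=\frac{B(a,b+c)}{B(a,b)B(a,c)}
=\frac{\varphi(a+b+c)\varphi(a)\varphi(b)\varphi(c)}{\varphi(a+b)\varphi(a+c)\varphi(b+c)} .
\]
Both functions are symmetric, and equal $1$ when an argument is zero. Let $R$ be a splitting and $R'=I-R$. By \eqref{eq:split}, a tuple is admissible exactly when its images under $R$ and $R'$ are. Applying $R$ to one entry of an admissible tuple therefore preserves admissibility, and
\[
\Delta(Ra,b,c)=\Delta(Ra,Rb,Rc)\,\Delta(0,R'b,R'c)=\Delta(Ra,Rb,Rc).
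\]
By symmetry, the result does not depend on the entry to which $R$ is applied. The same holds for $B$. For admissible $(a,b,c)$ and $(a,b)$, respectively, we obtain
\begin{gather}
\Delta(PQa,b,c)=\Delta(Qa,Pb,c)=\Delta(a,Pb,Qc)=\Delta(Pa,b,Qc)=\Delta(QPa,b,c),\label{eq:three}\\
B(PQa,b)=B(a,QPb),\qquad B(QPa,b)=B(a,PQb).\label{eq:twoarg}
\end{gather}

\emph{Step 2: local behaviour.} Fix $a\in\cS$ and put $y=QPa$ and $v=Ca$, so that $PQa=y+v$. For small real $s$ write $h(u)=B(sv,u)$. If $(sa,b,c)$ is admissible, \eqref{eq:three} becomes
\[
h(b+c+sy)\,h(sy)=h(b+sy)\,h(c+sy).
\]
Let $t_0\in\cO$ and let $(s,t,c)$ be near $(0,t_0,0)$. Both $b=t-sy$ and $b=-sy$ give admissible triples. Dividing the two resulting identities and using $h(0)=1$, we get
\begin{equation}\label{eq:add}
B(sv,t+c)=B(sv,t)B(sv,c),
\end{equation}
that is, $\Delta(sv,t,c)=1$. Taking $c=rv$ with $r$ small and using the symmetry of $\Delta$, we also get
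\begin{equation}\label{eq:add2}
B\{(s+r)v,t\}=B(sv,t)B(rv,t).
\end{equation}

For $t_0=0$, these identities say that the continuous function $\log B(sv,c)$ is additive in $s$ and in $c$ near the origin. Hence $B(sv,c)=e^{-s\beta_v(c)}$ for small $s$ and $c$, with $\beta_v$ linear. The functionals obtained on different finite-dimensional subspaces agree on intersections, so $\beta_v$ is defined on $\cS$. It is real because $B(-sv,-c)=\overline{B(sv,c)}$. It depends only on $v$, and $\beta_{rv}=r\beta_v$.

For general $t\in\cO$, \eqref{eq:add2} gives a complex number $\lambda_v(t)$ with $B(sv,t)=e^{-s\lambda_v(t)}$ for small $s$. Clearly $\lambda_v(0)=0$, and \eqref{eq:add} gives
\begin{equation}\label{eq:loc}
\lambda_v(t+c)=\lambda_v(t)+\beta_v(c)\qquad\text{for small }c .
\end{equation}

\emph{Step 3: extension along lines.} Since $B(sv,rv)=e^{-rs\beta_v(v)}$ for small $r$ and $s$, there is a constant $\mu$ with $\varphi(sv)=\exp\{\ii\mu s-s^2\beta_v(v)/2\}$ for small $s$. Let $t\in\cO$, and consider the largest open interval around $0$ on which $F(r)=\varphi(t+rv)$ has no zero. There $F(r+s)=F(r)\varphi(sv)e^{-s\lambda_v(t+rv)}$ for small $s$. By \eqref{eq:loc},
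\[
F'(r)=\{\ii\mu-\lambda_v(t)-r\beta_v(v)\}F(r).
\]
So $F$ is the exponential of a quadratic polynomial on the interval and cannot tend to zero at a finite endpoint. The interval is therefore $\R$. Comparing with the case $t=0$, we conclude that $\cO+\R v=\cO$ and
\begin{equation}\label{eq:glob}
B(sv,t)=e^{-s\lambda_v(t)}\qquad\text{for all }s\in\R,\ t\in\cO .
\end{equation}

\emph{Step 4: $\lambda_v=\beta_v$ on all of $\cO$.} Fix $t\in\cO$ and put $u=QPt\in\cO$ and $w=Ct$, so that $PQt=u+w$. Steps 2 and 3 apply to $w$ as well as to $v$. For small $s$ the pair $(sa,t)$ is admissible, and \eqref{eq:twoarg} gives
\[
\frac{B(sy+sv,t)}{B(sy,t)}=\frac{B(sa,u)}{B(sa,u+w)} .
\]
Written out in terms of $\varphi$, this is the same as
\[
\frac{B(sv,t+sy)}{B(sv,sy)}=\frac{B(w,u)}{B(w,u+sa)} .
\]
By \eqref{eq:loc} and \eqref{eq:glob}, the left side is $e^{-s\lambda_v(t)}$ and the right side is $e^{s\beta_w(a)}$. Hence $\lambda_v(t)=-\beta_{Ct}(a)$ for every $t\in\cO$. Apply this also to $rt$ with $r\ne0$ small, for which $\lambda_v(rt)=r\beta_v(t)$. We get $\beta_v(t)=-\beta_{Ct}(a)=\lambda_v(t)$.

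Thus \eqref{eq:beta} holds for $t\in\cO$. For $t\notin\cO$ both sides of \eqref{eq:beta} vanish, since $\cO+\R v=\cO$. Hence $v\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathfrak B$ be the set of splittings with range in $\cN=\ker\PG$. If $P\in\mathfrak B$ and $Q$ is any splitting, the range of $PQ-QP$ lies in $\cN$ by Lemma~\ref{lem:gauss} and in $\cG$ by Theorem~\ref{th:comm}. So \emph{the members of $\mathfrak B$ commute with all splittings}, and $\mathfrak B$ is a Boolean algebra with unit $I-\PG$. By Lemma~\ref{lem:basic}, each disjoint family in $\mathfrak B$ has a sum in $\mathfrak B$, which by continuity is its supremum.

A component $X_P$ is Gaussian exactly when $P\cS\subset\cG$, because the orthogonal projections of a Gaussian space are splittings of that space. An irreducible $P$ has $P\PG\in\{0,P\}$. The atoms are therefore the minimal non-zero elements of $\mathfrak B$. They are pairwise disjoint, hence countable, and $\PD\in\mathfrak B$ has no minimal non-zero element below it. This proves the opening assertions and the first sentence of iii).

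Let $P$ be any splitting. Then $PA_k\le A_k$, so $PA_k\in\{0,A_k\}$. As $\sum_jP_jA_k=A_k$, this gives i). By continuity,
\[
P=P\PG+P\PD+\sum_kPA_k .
\]
The restriction of $P$ to $\cG$ has independent, hence orthogonal, range and kernel. So every solution has the form in ii). The converse holds because sums of disjoint splittings are splittings.

Next let $0\ne t\in\PD\cS$. The function $m_t$ in \eqref{eq:m} is a finite measure on $\{P:P\le\PD\}$. It is countably additive because $|\varphi|$ is continuous on $\cS$, and $m_t(P)=0$ exactly when $Pt=0$. Subtract from $\PD$ the sum of a maximal disjoint family of non-zero null elements. Below the remainder, $m_t$ is strictly positive and no non-zero element is minimal, so $m_t$ is non-atomic. Hence, for every $n$, we can write $\PD$ as a sum of disjoint $P_{n1},\ldots,P_{nn}$ of equal measure. The scores $P_{ni}t$ are independent with sum $t$, and $\max_i\rho(P_{ni}t)\to0$. Centered at their medians they form an infinitesimal array, so $t$ is infinitely divisible by Khintchine's theorem. This completes iii).

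The scores listed in iv) are pure, by the above and by \eqref{eq:inv}. Conversely, a non-zero pure score $t$ lies in $\cG$, in $\PD\cS$ or in some $A_k\cS$. The case $n=2$ of the preceding paragraph excludes $\PD\cS$. If $t\in\cG$ and $\dim\cG\ge2$, choose $w\in\cG$ neither parallel nor orthogonal to $t$. Then $R_wt\notin\{0,t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ident}]
We prove both statements at once. For the first, every splitting is \emph{allowed} and $\cV=\cS$. For the second, only bounded splittings are allowed and $\cV=\cS_0$. Irreducibility refers to allowed splittings. These preserve $\cV$. For $0\ne w\in\cG\cap\cV$ the splitting $R_w$ is allowed: it is continuous on $\cS$, so $f\mapsto\beta_w(\ip fX)$ is a bounded functional on $\cH$. If moreover $w\in P_j\cS$, then $R_w\le P_j$ by \eqref{eq:inv}.

Suppose that the $P_j$ are irreducible and at most one component is Gaussian. By \eqref{eq:inv}, $\cG\cap\cV$ is the direct sum of its images under the $P_j$. If the $j$th image contains $w\neq0$, then $P_j=R_w$, so $X_{P_j}$ is a one-dimensional Gaussian. Hence $\dim(\cG\cap\cV)\le1$.

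Let $Q$ be allowed and $C=P_jQ-QP_j$. By Theorem~\ref{th:comm}, $C\cV\subset\cG\cap\cV$. If this space is spanned by $w\ne0$, then $w$ is an eigenvector of $P_j$ and $Q$. By \eqref{eq:inv}, $\beta_w\circ C=0$, while $\beta_w(w)>0$. In all cases, then, $C$ vanishes on $\cV$, and on $\cS$ by continuity. So $QP_j$ is an allowed splitting below $P_j$ and equals $0$ or $P_j$. Every allowed splitting is thus a sum of some of the $P_j$, which gives uniqueness.

Conversely, if $R\le P_1$ is allowed and $R\notin\{0,P_1\}$, then $(P_1-R,P_2+R,P_3,\ldots,P_p)$ is another solution. If $P_1$ and $P_2$ are irreducible with Gaussian components, then $P_1=R_v$ and $P_2=R_w$ for orthonormal $v,w\in\cG\cap\cV$. They can be replaced by $R_{v+w}$ and $R_{v-w}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $Y_1,\ldots,Y_p$ be random elements of a Hilbert space, and let $\Phi$ be the feature map of $\kappa$, so that $\ip{\Phi(x)}{\Phi(y)}=\kappa(x-y)$. Consider
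\begin{equation}\label{eq:feature}
\Big\|E\bigotimes_j\Phi(Y_j)-\bigotimes_jE\Phi(Y_j)\Big\|^2 .
\end{equation}
Expanding the square gives $D(T)$ when $Y_j=T_jX$. The expression vanishes if the $Y_j$ are independent. The converse is known \citep{wynne}, and we recall a proof. Let $\eta$ be the joint law minus the product of the marginals. If \eqref{eq:feature} vanishes, then $\int\kappa(x-y)\,\eta(dx)=0$ for every $y$ in the product space. So the entire function $z\mapsto\int e^{z\ip xy}\kappa(x)\,\eta(dx)$ vanishes on $\R$, hence at $z=\ii$. The Fourier transform of $\kappa\eta$ is thus zero, and $\eta=0$.

For the second claim, pass to a subsequence along which, in the weak operator topology,
\[
T^n_j\to T_j\quad\text{and}\quad(T^n_j-T_j)^*(T^n_j-T_j)\to S_j^2,
\]
with $S_j$ bounded and non-negative. Then $T\in\cT$ and, for every $x$,
\[
\|(T^n_j-T_j)x\|\to\|S_jx\|,\qquad\|T^n_jx\|^2\to\|T_jx\|^2+\|S_jx\|^2 .
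\]
By dominated convergence, $D(T^n)$ tends to \eqref{eq:feature} with $Y_j=(T_jX,S_jX)\in\cH\times\cH$. These $p$ pairs are therefore independent. In particular, $D(T)=0$.

Since $\sum_j(T^n_j-T_j)=0$, we have $\|S_jx\|\le\sum_{l\ne j}\|S_lx\|$. So $(S_lx)_{l\ne j}\mapsto S_jx$ is a well-defined bounded linear map. Thus $S_jX$ is a function of variables of which it is independent, and must be constant. Hence $S_j=0$, which is strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
By \eqref{eq:feature} and $D(T^0)=0$, the quantity $D_n(T^0)^{1/2}$ is at most a sum of $p+1$ norms of centered sample means of Hilbert space valued unit vectors. Each norm has expectation at most $n^{-1/2}$, and changes by at most $2/n$ when one observation changes. The bounded differences inequality and the Borel--Cantelli lemma give $D_n(T^0)=O(\log n/n)$ almost surely.

The empirical law converges almost surely to the law of $X$ in the bounded Lipschitz metric \citep[Theorems 11.3.3 and 11.4.1]{dudley}. On a norm-bounded subset of $\cT$, the integrands defining $D_\nu$ and $\sigma_\nu$ are uniformly bounded and uniformly Lipschitz in each variable. Replacing the empirical law by the true law one variable at a time shows that $D_n\to D$ and $\sigma_n\to\sigma$ uniformly on such subsets.

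Fix an outcome for which all this holds. Since $\sigma(T^0_j)>0$, the sequence $M_n(T^0)$ is eventually bounded, and hence so is $M_n(\hat T^n)$. Therefore $\hat T^n$ is bounded in norm, $D(\hat T^n)\to0$, and $\liminf_n\sigma(\hat T^n_j)>0$ for each $j$. By Lemma~\ref{lem:compact}, every subsequence has a further subsequence converging strongly to some $T\in\cT$ with independent $T_jX$. Dominated convergence gives $\sigma(T_j)>0$, so $T$ is a bounded solution by Lemma~\ref{lem:model}. This proves i).

Under the hypothesis of ii), every such limit is a reordering of $T^0$, by Theorem~\ref{th:ident}. The strong topology is metrizable on bounded sets, so ordering each $\hat T^n$ to be closest to $T^0$ gives strong convergence. The functions $x\mapsto\min\{1,\|(\hat T^n_j-T^0_j)x\|\}$ are uniformly bounded, uniformly Lipschitz and tend to zero pointwise. Their empirical means therefore tend to zero.
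\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limits}]
We identify $\cH$ with $\ell^2$ or $\ell^2\times\ell^2$ and begin with three observations.

First, let $\tau_1,\tau_2$ be uniform on $\{0,1\}$ and let $g_k$ be standard normal, all independent. For $a_k\in[0,1]$ and $\omega_k\in\{1,2\}$ put $\xi_k=(1+a_k\tau_{\omega_k})^{1/2}g_k$. For $t=\sum_kx_k\xi_k$ with $x\in\ell^2$, let $q_j(t)=\sum_{\omega_k=j}a_kx_k^2$. Given $\tau=(\tau_1,\tau_2)$, the variable $t$ is centered normal with variance
\[
\|x\|^2+\tau_1q_1(t)+\tau_2q_2(t)\in[\|x\|^2,2\|x\|^2].
\]
So these sums form a closed space of scores, in which convergence means convergence of $x$ in $\ell^2$. Squares of centered jointly normal variables are non-negatively correlated, so conditioning on $\tau$ gives
\begin{equation}\label{eq:cov}
\cov(t^2,u^2)\ge\tfrac14\{q_1(t)q_1(u)+q_2(t)q_2(u)\}.
\end{equation}
If two subspaces are independent, each $q_j$ must thus vanish identically on one of them. In particular, a latent function on whose scores some $q_j$ is positive definite is irreducible. It is also non-Gaussian, since its scores are proper scale mixtures.

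Second, suppose that each of two coordinates of $X$ is a score of a single latent function. Let $\alpha,\beta$ be their values at $X^1$. Put $\psi_n=1$ if the corresponding pair of coordinates of $\hat Y_n$ is closer to $\{(0,0),(\alpha,\beta)\}$ than to $\{(\alpha,0),(0,\beta)\}$, and $\psi_n=0$ otherwise. If $\err_n<\min(|\alpha|,|\beta|)/2$, then $\psi_n=1$ exactly when the two coordinates belong to the same latent function.

Third, for variances $s,s'\in[1,2]$, the total variation distance between $N(m,s)$ and $N(m',s')$ is at most $c(|m-m'|+|s-s'|)$. Here and below $c$ denotes an absolute constant.

\emph{Proof of i).} With further independent standard normal variables $w_0,w_1,\ldots$, put
\[
U_i=(1+\tau_1)^{1/2}w_i,\qquad W_k=(1+a_k\tau_2)^{1/2}g_k,\qquad V_k=W_k+\varepsilon_kU_{J_k},
\]
and $X=\big((2^{-i}U_i)_{i\ge1},(2^{-k}V_k)_{k\ge1}\big)$. Note that $U_0$ is not observed. The parameter is $\theta=(a_k,\varepsilon_k,J_k)_{k\ge1}$, with $a_k,\varepsilon_k\in[0,2^{-k}]$, $\varepsilon_1=0$ and integers $J_k\ge0$. Given $\tau$, $X$ is centered Gaussian. Let $\psi_n$ be the test above for the coordinates $U_1/2$ and $V_1/2$, and put $\pi_n(\theta)=\mathbb P_\theta(\psi_n=1)$.

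Call $\theta$ \emph{separated} if $a_k>0$ and $J_k\ge1$ for all $k$. Then
\[
\Gamma(u,v)=\big(u,\,(2^{-J_k}v_k-2^{-k}\varepsilon_ku_{J_k})_{k\ge1}\big)
\]
is bounded and injective, and $\Gamma X=\big((2^{-i}U_i),(2^{-k-J_k}W_k)\big)$. These two latent functions are independent, irreducible and non-Gaussian. By Theorem~\ref{th:ident} the law is in $\mathcal P$. The scores $U_1$ and $V_1=W_1$ belong to different latent functions.

To \emph{tie} a separated $\theta$ at $k\ge2$, set $a_k=\varepsilon_k=0$, $\varepsilon_{k+1}=2^{-k-1}$ and $J_{k+1}=0$. Then $V_k=g_k$ is independent of the other coordinates. Their score space is the closed span of
\[
U_i\ (i\ge1),\qquad W_l\ (l\ne k,k+1),\qquad V_{k+1}=W_{k+1}+\varepsilon_{k+1}U_0 .
\]
We claim that it is irreducible. Suppose it is the sum of two non-zero independent subspaces. Since $q_1+q_2$ is positive definite on it, \eqref{eq:cov} forces $q_1$ to vanish on one subspace and $q_2$ on the other. But both forms are positive at every score with a non-zero coefficient of $V_{k+1}$. So that coefficient vanishes on both subspaces, a contradiction. By Theorem~\ref{th:ident} the tied law is also in $\mathcal P$, with a $\Gamma$ that merely separates the coordinate $V_k$ from the rest. Now $U_1$ and $V_1$ belong to the same latent function.

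Suppose that $\err_n\to0$ in probability throughout $\mathcal P$. Then $\pi_n(\theta)\to0$ for separated $\theta$ and $\pi_n(\theta)\to1$ for tied $\theta$. We need two continuity properties, for fixed $n$.
\begin{itemize}
\item[(A)] $\pi_n$ is continuous in each $a_k$. If $\theta$ and $\theta'$ agree before position $k$, then $|\pi_n(\theta)-\pi_n(\theta')|\le cn2^{-k}$.
\item[(B)] Let $\theta$ be tied at $k$, and let $\theta(J)$ be obtained from it by setting $J_{k+1}=J$. Then $\pi_n\{\theta(J)\}\to\pi_n(\theta)$ as $J\to\infty$.
\end{itemize}
For (A), condition on $\tau$ and all the $U_i$. The $V_l$ are then independent and normal, and we sum the total variation bounds over coordinates and observations.

For (B), let $\boldsymbol\tau$ and $\mathbf w_J$ collect the values of $\tau$ and $w_J$ in the $n$ observations. Let $\mathbf R$ collect all observed coordinates other than $V_{k+1}$. It is the same for every $J$ and does not involve $\mathbf w_0$. Given all underlying variables except the copies of $g_{k+1}$, the $n$ values of $V_{k+1}$ have a density $h(v;\boldsymbol\tau,\mathbf w_J)\le1$. Hence
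\[
\pi_n\{\theta(J)\}=\int_{\R^n}E\{\psi_n(\mathbf R,v)\,h(v;\boldsymbol\tau,\mathbf w_J)\}\,dv .
\]
Let $\bar h(v;\boldsymbol\tau)$ be the conditional mean of $h(v;\boldsymbol\tau,\mathbf w_J)$ given $\boldsymbol\tau$. For fixed $v$, the differences $h(v;\boldsymbol\tau,\mathbf w_J)-\bar h(v;\boldsymbol\tau)$, $J\ge1$, are bounded and mutually orthogonal in $L^2$. So they tend weakly to zero, and the integrand tends to $E\{\psi_n(\mathbf R,v)\bar h(v;\boldsymbol\tau)\}$. This is its value at $J=0$. The integrand is dominated by the probability density $E\bar h(v;\boldsymbol\tau)$, which proves (B).

Now start from any separated $\theta^1$ and $k_1=2$. Given a separated $\theta^m$ and $k_m$, tie $\theta^m$ at $k_m$, and choose $n_m\ge m$ with $\pi_{n_m}>3/4$ at the tied parameter. By (B) and then (A), this inequality survives if we replace $J_{k_m+1}=0$ by a large integer and then $a_{k_m}=0$ by a small positive number. The result $\theta^{m+1}$ is separated. Choose $k_{m+1}\ge k_m+2$ with $cn_m2^{-k_{m+1}}<1/4$.

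Each position is altered in at most one step. So the $\theta^m$ converge coordinatewise to a separated $\theta$, which agrees with $\theta^{m+1}$ before position $k_{m+1}$. By (A), $\pi_{n_m}(\theta)>1/2$ for every $m$. This contradicts $\pi_n(\theta)\to0$.

\emph{Proof of ii).} Choose $n_1<n_2<\cdots$ with $r_{n_k}\le4^{-k}$. Put $a_k=2^{-k}/n_k$ and $X=(2^{-k}\xi_k)_{k\ge1}$. Fix $\omega_1=1$ and $\omega_2=2$, and draw the other $\omega_k$ independently and uniformly. For every $\omega$, sorting the coordinates by the value of $\omega_k$ is a unitary unmixing operator. Both latent functions are irreducible and non-Gaussian, so the law is in $\mathcal P$.

For $k\ge3$, the test $\psi_{n_k}$ for coordinates $1$ and $k$ guesses whether $\omega_k=1$. Changing $\omega_k$ alters the law of $n_k$ observations by at most $cn_ka_k=c2^{-k}$ in total variation. Averaged over $\omega$, the guess is therefore wrong with probability at least $1/2-c2^{-k}$. It is right if $\err_{n_k}\le4^{-k}$ and both coordinates of $X^1$ exceed $2\cdot4^{-k}$ in absolute value. The latter event has probability tending to one, uniformly in $\omega$. Hence
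\[
\liminf_kE_\omega\,\mathbb P_\omega(\err_{n_k}>r_{n_k})\ge1/2 .
\]
By the reverse Fatou lemma, some $\omega$ satisfies $\limsup_k\mathbb P_\omega(\err_{n_k}>r_{n_k})\ge1/2$.
\end{proof}

\end{document}
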